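\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\E}{\mathfrak{E}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tR}{\tilde{\mathbb{R}}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\swf}{\mathit{SWF}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\od}{\overline{\delta}}
\DeclareMathOperator{\res}{res}

\title{A remark on correction terms for subgroups of $\mathrm{Pin}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stoffregen's theorem that every Fr{\o}yshov-type invariant defined by a subgroup of $\mathrm{Pin}(2)$ is one of $\alpha,\beta,\gamma,\delta,\ud,\od$. The reason is that Borel cohomology for a finite subgroup of even order is obtained from Borel cohomology for $S^1$, $\Z/4$ or $\mathrm{Pin}(2)$ by a free extension of scalars.
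\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Manolescu's disproof of the triangulation conjecture \cite{ManPin} uses the action of the group $G=\mathrm{Pin}(2)=S^1\cup jS^1\subset\mathbb{H}$ on the Seiberg--Witten equations. From a spin rational homology three-sphere $(Y,\s)$ he builds a $G$-equivariant stable homotopy type $\swf(Y,\s)$, whose Borel cohomology yields three homology cobordism invariants $\alpha,\beta,\gamma$. By the work of Galewski--Stern \cite{GS} and Matumoto \cite{Mat}, the properties of $\beta$ imply that there are non-triangulable manifolds in each dimension greater than four.

Subgroups of $G$ yield further invariants. The circle gives the Fr{\o}yshov invariant $\delta$. The subgroup $\Z/4=\langle j\rangle$ is the model for the involutive Heegaard Floer homology of Hendricks and Manolescu \cite{HM}, and Stoffregen \cite{Sto} used it to define Seiberg--Witten counterparts $\ud,\od$ of their correction terms. He also attached \emph{generalized Fr{\o}yshov invariants} $\delta_{H,e}$ to closed subgroups $H\subseteq G$, and found that these add nothing to the list. All of the invariants are defined on the set $\E$ of stable classes of spaces of type SWF, which we recall in Section~\ref{sec:swf}.

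\begin{thm}[{Stoffregen \cite[Theorems 1.5 and 3.12]{Sto}}]\label{thm:main}
Let $H$ be a closed subgroup of $G$. Each generalized Fr{\o}yshov invariant $\delta_{H,e}$ coincides with one of
\[
\alpha,\quad\beta,\quad\gamma,\quad\delta,\quad\ud,\quad\od
\]
as a function on $\E$, and hence as a function on the homology cobordism group. Moreover, the $H^*(BG)$-module $\tH^G_*(X)$ determines neither $\ud(X)$ nor $\od(X)$ for general $X\in\E$.
\end{thm}

This note gives a simpler proof. The argument in \cite{Sto} follows nontorsion classes through Gysin sequences to bound the invariants from above and below, and for quaternion groups it treats eight classes $e$ in turn. We instead compute a single ideal $I_H(X)\subseteq H^*(BH)$ that records all the $\delta_{H,e}(X)$. It is enough to know two things about circle bundles with mod $2$ coefficients: a fiberwise map of odd degree is a cohomology isomorphism, and a degree-one class that is nonzero on the fibers splits the cohomology. No Gysin sequences or inequalities between invariants are needed, and the cohomology of the quaternion groups is an output of the argument. For the last assertion of the theorem we use explicit mapping cones.

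The same splitting also recovers \cite[Corollary 1.6]{Sto}. Write $Q_{4m}=\langle e^{\pi i/m},j\rangle$.

\begin{cor}\label{cor:main}
For $H=Q_{4m}$ with $m$ even, the graded $H^*(BH)$-module $\tH^H_*(\swf(Y,\s))$ determines the graded $H^*(BG)$-module $\tH^G_*(\swf(Y,\s))$ up to isomorphism.
\end{cor}

The ingredients have precedents. The description of $\alpha,\beta,\gamma$ by an ideal is Manolescu's \cite[\S2.3]{ManPin}, and is akin to the index of Fadell and Husseini \cite{FH}. Stoffregen already observed the additive splitting of $H^*(BQ_{4m})$ for $m$ even; our point is to split the cohomology of all $G$-spaces at once, naturally. Passing to a subgroup by the Leray--Hirsch theorem is a classical device. Jo \cite{Jo} has recently used a similar extension of scalars, for $(\Z/2)^2\subset\mathrm{O}(2)$, to compare Real Fr{\o}yshov invariants.

\subsection*{Organization}
Section~\ref{sec:swf} contains the definitions. We prove the lemma on circle bundles in Subsection~\ref{subsec:change} and deduce the classification and Corollary~\ref{cor:main} in Subsection~\ref{subsec:main}. Example~\ref{ex} proves the last assertion of Theorem~\ref{thm:main}.

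\section{Spaces of type SWF}\label{sec:swf}

\subsection{Borel Cohomology}
Coefficients are always in $\f=\Z/2$, so Borel homology is the graded dual of Borel cohomology, and we work with the latter. For a closed subgroup $H\subseteq G$ and a $G$-CW complex $X$, put
\[
X_H=EG\times_HX,\qquad H^*_H(X)=H^*(X_H),\qquad R_H=H^*(BH).
\]
If $X$ is pointed, $\tH^*_H(X)$ is the kernel of restriction to the base point. For $H\subseteq K$, the projection $X_H\to X_K$ is a bundle with fiber $K/H$, and we write $\res$ for the induced map on cohomology. The three basic rings are
\[
R_{S^1}=\f[U],\qquad R_{\Z/4}=\f[U,Q]/(Q^2),\qquad R_G=\f[q,v]/(q^3),
\]
with $\deg Q=\deg q=1$, $\deg U=2$ and $\deg v=4$; see \cite[\S2.1]{ManPin} for the last. Let $\tR$ be the sign representation of $G/S^1$. Then $q=w_1(\tR)$, so $q$ restricts to $Q$ on $\Z/4$ and to $0$ on $S^1$.

\begin{defn}[\cite{ManPin}]
A pointed finite $G$-CW complex $X$ is \emph{of type SWF at level $s$} if $X^{S^1}$ is $G$-homotopy equivalent to the sphere $(\tR^s)^+$ and $G$ acts freely away from $X^{S^1}$.
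\end{defn}

For such $X$, the Thom isomorphism gives $\tH^*_H(X^{S^1})=R_H\tau$. Here $\tau$ is the Thom class, which has degree $s$ and is compatible with restriction to subgroups. The inclusion $\iota\colon X^{S^1}\to X$ defines a graded ideal $I_H(X)\subseteq R_H$ by
\[
\iota^*\tH^*_H(X)=I_H(X)\,\tau .
\]

\subsection{Correction Terms}
A \emph{periodicity class} is a homogeneous $P\in R_H$ of positive degree such that multiplication by $P$ is an isomorphism $R_H^n\to R_H^{n+\deg P}$ for every $n\geq0$. There is at most one in each degree, since $R_H^0=\f$.

\begin{defn}\label{def:froy}
Suppose that $R_H$ has a periodicity class, and let $P$ be the one of least degree.\footnote{The degree of $P$ is left implicit in \cite{Sto}. The least degree is the intended one: taking $P=U^2$ for $S^1$, for instance, would replace $\delta$ by a rounding of $\delta$.} Let $e\in R_H$ be nonzero and homogeneous, with $\deg e<\deg P$. For $X$ of type SWF at level $s$, set
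\[
\delta_{H,e}(X)=\frac s2+\frac12\min\{k\deg P\mid k\geq0,\ P^ke\in I_H(X)\}.
\]
\end{defn}

The classes $e$ represent the nonzero homogeneous elements of $R_H/(P)$, and $2\delta_{H,e}(X)+\deg e$ is the least degree of a class $x$ with $\iota^*x=P^ke\tau$ for some $k$. Thus this is the invariant of \cite[Definition 3.11]{Sto}.

Since $X$ is obtained from $X^{S^1}$ by attaching finitely many free cells, $\iota^*$ is an isomorphism in high degrees. So the minimum exists, and a homogeneous class $x$ is $P$-nontorsion exactly when $\iota^*x\neq0$. The six classical invariants are defined by the least degrees of nontorsion classes in the various residue classes modulo $\deg P$. Each of the three basic rings has at most one nonzero element in each degree, so these definitions read
\begin{equation}\label{eq:six}
\delta=\delta_{S^1,1},\qquad \od=\delta_{\Z/4,1},\quad \ud=\delta_{\Z/4,Q},\qquad
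\alpha=\delta_{G,1},\quad\beta=\delta_{G,q},\quad\gamma=\delta_{G,q^2}.
\end{equation}

An element of $\E$ is the stable class of a formal desuspension of a space of type SWF by $t\in\Z$ copies of $\tR$ and $u\in\mathbb{Q}$ copies of $\mathbb{H}$ \cite{ManK,Sto}. Every one of the invariants is extended to $\E$ by subtracting the same number $t/2+2u$, and the invariants of $(Y,\s)$ are those of $\swf(Y,\s)\in\E$. It therefore suffices to prove Theorem~\ref{thm:main} for spaces.

\section{Circle Bundles}\label{sec:circle}

\subsection{Change of Groups}\label{subsec:change}
A subgroup of $G$ that is not contained in $S^1$ has a conjugate containing $j$. That conjugate is generated by $j$ and its intersection with $S^1$, which contains $j^2=-1$. Up to conjugacy, then, the closed subgroups are
\[
S^1,\qquad G,\qquad \Z/n\subset S^1\ \ (n\geq1),\qquad Q_{4m}\ \ (m\geq1),
\]
where $Q_4=\langle j\rangle$. We reserve the notation $\Z/4$, without further qualification, for $Q_4$. Conjugate subgroups have naturally isomorphic Borel cohomology, and so give the same invariants.

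We use the Leray--Hirsch theorem \cite[Theorem 4D.1]{Hat}: if finitely many classes on the total space of a fiber bundle restrict to a basis of the cohomology of every fiber, then they are a basis of the cohomology of the total space over that of the base.

\begin{lem}\label{lem:circle}
Let $X$ be any pointed $G$-CW complex.
\begin{enumerate}
\item\label{odd} If $m$ is odd, then $\res\colon\tH^*_{Q_{4m}}(X)\to\tH^*_{\Z/4}(X)$ is an isomorphism.
\item\label{even} Let $H\subset K$ be either $\Z/n\subset S^1$ with $n$ even, or $Q_{4m}\subset G$ with $m$ even. There is a class $r\in R^1_H$, independent of $X$, for which
\[
\tH^*_K(X)\oplus\tH^{*-1}_K(X)\longrightarrow\tH^*_H(X),\qquad (x,y)\longmapsto\res x+r\res y
\]
is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps are natural in $X$, so it is enough to treat unreduced cohomology.

(\ref{odd}) The projection $X_{\Z/4}\to X_{Q_{4m}}$ is a map of bundles over $X_G$. On fibers it is $G/Q_4\to G/Q_{4m}$, which is the $m$-fold covering of circles $S^1/\langle-1\rangle\to S^1/\langle e^{\pi i/m}\rangle$. As $m$ is odd, this is an isomorphism on mod $2$ cohomology. Comparing Serre spectral sequences gives the same for the total spaces.

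(\ref{even}) Let $h=e^{2\pi i/n}$ or $e^{\pi i/m}$ be the generator of $H\cap S^1$. There is a homomorphism $r\colon H\to\f$ with $r(h)=1$. For $\Z/n$ this holds because $n$ is even. For $Q_{4m}$, put $r(j)=0$; the defining relations $h^{2m}=1$, $h^m=j^2$ and $jhj^{-1}=h^{-1}$ are respected because $m$ is even. Regard $r$ as a class in $H^1(BH)=\operatorname{Hom}(H,\f)$. Each fiber of $X_H\to X_K$ is a circle $K/H=S^1/\langle h\rangle$, and a loop going once around it maps to $h^{\pm1}\in\pi_1(BH)$. Hence $1$ and $r$ restrict to a basis of the cohomology of each fiber, and Leray--Hirsch applies.
\end{proof}

\subsection{Correction Terms of Subgroups of $G$}\label{subsec:main}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
Fix $X$ of type SWF at level $s$, and write $I_H=I_H(X)$. The groups $S^1$ and $G$ are covered by (\ref{eq:six}). If $H$ has odd order, then $R_H=\f$ and there are no invariants. For the other groups we apply Lemma~\ref{lem:circle} to $S^0$, $X^{S^1}$ and $X$, noting that its isomorphisms commute with $\iota^*$.

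If $H=Q_{4m}$ with $m$ odd, part (\ref{odd}) gives an isomorphism of graded rings $R_H\cong R_{\Z/4}$ carrying $I_H$ onto $I_{\Z/4}$. So the invariants of $H$ are $\od$ and $\ud$.

In the two remaining cases, part (\ref{even}) gives
\begin{equation}\label{eq:split}
R_H=R_K\oplus rR_K,\qquad I_H=I_K\oplus rI_K .
\end{equation}

Let $H=\Z/n\subset S^1$ with $n$ even. We have $I_{S^1}=(U^d)$, where $\delta(X)=s/2+d$. By (\ref{eq:split}), $I_H$ is the part of $R_H$ in degrees at least $2d$, and $U$ is a periodicity class of $R_H$. Thus $\deg P$ is $1$ or $2$, and so divides $2d$. Since $\deg e<\deg P$, we have $P^ke\in I_H$ exactly when $k\deg P\geq2d$. Therefore $\delta_{H,e}=\delta$.

Let $H=Q_{4m}$ with $m$ even. By (\ref{eq:split}), $v$ is a periodicity class of $R_H$, and the dimensions of $R_H$ are $1,2,2,1$, repeating. This sequence has no shorter period, so $P=v$. Write $e=a+rb$ with $a,b\in\{0,1,q,q^2\}$, and let $q^i$ be the lowest power of $q$ occurring as $a$ or $b$. It divides both, and $I_G$ is an ideal, so
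\[
v^ke\in I_H\iff v^ka,\,v^kb\in I_G\iff v^kq^i\in I_G .
\]
Therefore $\delta_{H,e}=\delta_{G,q^i}$, which is $\alpha$, $\beta$ or $\gamma$ according as $i=0$, $1$ or $2$.
\end{proof}

For a graded module $M$, let $M[k]$ denote $M$ with its degrees raised by $k$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $X$ be of type SWF and put $M=\tH^*_G(X)$. By Lemma~\ref{lem:circle}, $\tH^*_H(X)\cong M\oplus M[1]$ over $R_G$. Finitely generated graded $R_G$-modules, such as $M$, have finite-dimensional algebras of degree-zero endomorphisms, so the Krull--Schmidt theorem holds for them. Let $N$ be indecomposable, and let $c_k$ be the multiplicity of $N[k]$ in $M$. Its multiplicity in $M\oplus M[1]$ is $c_k+c_{k-1}$. These sums determine the $c_k$, since $c_k=0$ for $k\ll0$.
\end{proof}

It remains to prove the last assertion of Theorem~\ref{thm:main}. We do so with a variant of Manolescu's unreduced suspensions \cite[\S2.4]{ManPin}. As in \cite{Sto}, the examples are elements of $\E$ that are not claimed to come from three-manifolds.

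\begin{examp}\label{ex}
For a finite free $G$-complex $Z$, let $C(Z,s)$ be the mapping cone of the map $Z_+\to(\tR^s)^+$ sending $Z$ to the origin. It is of type SWF at level $s$. The Thom class restricts at the origin to the Euler class $q^s$. So the long exact sequence of the cone gives
\begin{equation}\label{eq:cone}
0\to(\operatorname{coker}\phi)[1]\to\tH^*_H(C(Z,s))\to(\ker\phi)[s]\to0,\qquad I_H(C(Z,s))=\ker\phi,
\end{equation}
where $\phi\colon R_H\to H^*(Z/H)$ sends $a$ to the pullback of $q^sa$.

The element $j$ acts antipodally on $S(\mathbb{H})/S^1=S^2$, so $S(\mathbb{H})/G=\mathbb{RP}^2$. For $n=1,2,3$, let $Z_n\subseteq S(\mathbb{H})$ be the preimage of $\mathbb{RP}^{n-1}$. The class $q$ classifies the double cover $S^{n-1}\to\mathbb{RP}^{n-1}$, so $H^*(Z_n/G)=R_G/(q^n,v)$. For $s=1,2$, consider the two spaces of type SWF at level $s$
\[
X_s=C(Z_3,s),\qquad X_s'=\bigl((\tR^s)^+\wedge C(Z_{3-s},0)\bigr)\vee\Sigma(Z_s)_+ .
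\]
We claim that, as graded $R_G$-modules,
\[
\tH^*_G(X_s)\cong(q^{3-s},v)[s]\oplus\bigl(R_G/(q^s,v)\bigr)[1]\cong\tH^*_G(X_s').
\]
For $X_s'$, the two terms come from the two wedge summands, by (\ref{eq:cone}) and the Thom isomorphism. For $X_s$, they are the quotient and the submodule in (\ref{eq:cone}). The submodule lies in degrees at most $2$ and the quotient in degrees at least $3$, so the classes of degree at least $3$ form a complementary submodule. This proves the claim.

Now take $H=\Z/4$. Since $Q^2=0$, formula (\ref{eq:cone}) shows that $Q^{2-s}\in I_H(X_s)$. On the other hand,
\[
I_H(X_s')=I_H(C(Z_{3-s},0))=\ker\bigl(R_H\to H^*(Z_{3-s}/H)\bigr)
\]
does not contain $Q^{2-s}$. This is clear for $s=2$. For $s=1$, the class $Q$ classifies the double cover $Z_2/\{\pm1\}\to Z_2/H$, which is nontrivial because $Z_2$, a circle bundle over a circle, is connected. Hence
\[
\ud(X_1)=\tfrac12<\ud(X_1'),\qquad \od(X_2)=1<\od(X_2'),
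\]
which completes the proof of Theorem~\ref{thm:main}. The same pairs also separate $\delta$: as $q$ restricts to zero on $S^1$, the class $1$ lies in $I_{S^1}(X_s)$, while it does not lie in $I_{S^1}(X_s')$.
\end{examp}

\begin{thebibliography}{99}

\bibitem{FH} E.~Fadell and S.~Husseini, \emph{An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 73--85.

\bibitem{GS} D.~Galewski and R.~Stern, \emph{Classification of simplicial triangulations of topological manifolds}, Ann. of Math. (2) \textbf{111} (1980), 1--34.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HM} K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017), 1211--1299.

\bibitem{Jo} W.~Jo, \emph{Fr{\o}yshov invariants in Real Seiberg--Witten Floer theory}, arXiv:2612.09893.

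\bibitem{ManK} C.~Manolescu, \emph{On the intersection forms of spin four-manifolds with boundary}, Math. Ann. \textbf{359} (2014), 695--728.

\bibitem{ManPin} C.~Manolescu, \emph{$\mathrm{Pin}(2)$-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 147--176.

\bibitem{Mat} T.~Matumoto, \emph{Triangulation of manifolds}, in Algebraic and Geometric Topology, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 3--6.

\bibitem{Sto} M.~Stoffregen, \emph{A remark on $\mathrm{Pin}(2)$-equivariant Floer homology}, Michigan Math. J. \textbf{66} (2017), 867--884. Statement numbers refer to arXiv:1605.00331.

\end{thebibliography}

\end{document}
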